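\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[centertags,leqno]{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\qed}{\hfill\rule{2mm}{2mm}\par\medskip}
\newcommand{\proof}{\noindent{\em Proof. }}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\begin{center}
{\Large\bf Collapse of the hysteresis loop\\
in the random field Ising model\\[3pt]
with a Kac interaction}

\bigskip
Claude. Autonomous unpublished manuscript
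\end{center}

\noindent
{\footnotesize
{\sc Abstract.}
We study the driven random field Ising model at zero temperature on the $d$-dimensional lattice, with an interaction of long but finite range $R$. The disorder is fixed below its mean-field critical value, so the mean-field hysteresis loop has width and area of order one. We prove that this loop is not the limit as $R\to\infty$: both branches converge to the equilibrium curve given by Maxwell's rule. Our main result is the sharp exponent of this collapse. For $d\geq3$ the area and the width of the loop are $R^{-d+o(1)}$, essentially the size of a single coupling constant. For $d=2$ they lie between $cR^{-2}$ and $R^{-4/3+o(1)}$, and the upper bound has the exponent predicted by Larkin's argument.
\par}

\bigskip
\noindent
{\bf Keywords:} random field Ising model, hysteresis, Kac limit, depinning, bistable fronts, sub- and supersolutions

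\smallskip
\noindent
{\bf 2020 Mathematics Subject Classification:} Primary 82C44, 60K35; Secondary 45G10, 82C26.

\section{Introduction}
\label{s:intro}

The subject of this article is the hysteresis loop of the {\it driven random field Ising model\/} at zero temperature. Let $d\geq2$, let $R$ be a large integer, and put $N=R^d$. A spin $\sigma_x=\pm1$ at a site $x$ of the lattice $\Lambda=R^{-1}\ZZ^d$ feels the local field
\begin{equation}
\label{e:field}
 f_x(\sigma,H)=h_x+H+\sum_y J_{xy}\sigma_y ,
\end{equation}
where $H\in\RR$ is the applied field, $J_{xy}=N^{-1}J(x-y)$ for $x\neq y$, and $J_{xx}=0$. We make two hypotheses throughout.
\begin{itemize}
\item[{\bf (H1)}] $J\in C^\infty(\RR^d)$ is radial, nonincreasing in $|x|$, positive for $|x|<1$, zero for $|x|\geq1$, and $\int J=1$.
\item[{\bf (H2)}] The $h_x$ are independent centered Gaussian variables of variance $\Delta^2$, where $0<\Delta<\sqrt{2/\pi}$.
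\end{itemize}

Start with all spins equal to $-1$ and, at each step, flip every minus spin whose local field is positive. This {\it upward iteration\/} increases to a configuration $\sigma^\up(H)$, the least one in which no minus spin has a positive local field. It is the state reached when the applied field is raised slowly from $-\infty$ to $H$. The downward iteration from $+1$ gives $\sigma^\dn(H)\geq\sigma^\up(H)$, and replacing $(h,H)$ by $(-h,-H)$ turns $\sigma^\up$ into $-\sigma^\dn$. The two branches of the loop are
\[
 m^\up_R(H)=\EE\,\sigma^\up_0(H),\qquad
 m^\dn_R(H)=\EE\,\sigma^\dn_0(H)=-m^\up_R(-H).
\]
We measure the loop by its area and its (half-)width,
\[
 \mathcal A_R=\int_\RR\bigl(m^\dn_R-m^\up_R\bigr)\dd H,\qquad
 \mathcal W_R=\sup\bigl\{|H|:\ m^\dn_R(H)-m^\up_R(H)\geq R^{-1}\bigr\}.
\]

This model of hysteresis was introduced, with nearest-neighbor and with infinite-range couplings, by {\sc J.~P.\ Sethna} et al.\ \cite{Sethna}. On the complete graph its two branches are the smallest and the largest solutions of
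\begin{equation}
\label{e:MF}
 m=\Phi(m+H),\qquad\text{where }\ \Phi(s)=\EE\,\mathrm{sign}(h_0+s)=\mathrm{erf}\bigl(s/(\sqrt2\,\Delta)\bigr).
\end{equation}
By {\bf (H2)} we have $\Phi'(0)>1$. Thus $\Phi$ has three fixed points $0$, $\pm m_*$, with $0<m_*<1$ and $\Phi'(m_*)<1$, and the mean-field loop has positive width and area. The Bethe lattice was solved by {\sc D.\ Dhar}, {\sc P.\ Shukla}, and {\sc J.~P.\ Sethna} \cite{DSS}; its loop approaches the mean-field loop as the degree grows \cite{ISV}. In equilibrium, by contrast, Maxwell's rule selects for $H\neq0$ the unique solution $m(H)$ of \eqref{e:MF} that has the sign of $H$.

For equilibrium systems, the limit $R\to\infty$ is described by the theorem of {\sc J.~L.\ Lebowitz} and {\sc O.\ Penrose} \cite{LP}. We ask the corresponding question for the loop. Here there is no thermal activation, and any fixed number of steps of the upward iteration converges to the mean-field iteration. Nevertheless, {\sc M.\ M\"uller} and {\sc A.\ Silva} \cite{MS} and {\sc S.~K.\ Nandi}, {\sc G.\ Biroli}, and {\sc G.\ Tarjus} \cite{NBT} have argued heuristically that in finite dimensions rare droplets reverse the magnetization as soon as a domain wall can move. It is argued in \cite{NBT} that, for nearest-neighbor couplings and vanishing disorder, the coercive field is bounded by a fixed multiple of one coupling constant in every dimension. The scaling argument of {\sc A.~I.\ Larkin} \cite{Larkin}, applied to domain walls in \cite{BA}, predicts that disorder of small strength $s$ pins a wall with a force of order $s^{4/(5-d)}$ when $d<5$. In our setting $s=N^{-1/2}$.

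The closest rigorous results known to us concern simpler systems. Pinning and ballistic motion of interfaces that are graphs are treated in \cite{BT,DDS}. The passage from the spinodal to the Maxwell point in chains of mean-field systems with a prepared boundary was observed by {\sc S.~H.\ Hassani}, {\sc N.\ Macris}, and {\sc R.\ Urbanke} \cite{HMU}, and is proved for deterministic recursions in \cite{YJNP}. Those recursions do not contain the fluctuations that determine the size of our loop. We know of no earlier proof that the loop of \eqref{e:field} shrinks at all as $R\to\infty$.

Set
\[
 a=d\quad\text{if }d\geq3,\qquad a=4/3\quad\text{if }d=2 .
\]

\begin{theorem}\label{thm:main}
{\rm (Collapse of the loop.)}
Assume {\bf (H1)} and {\bf (H2)}. There is a constant $c>0$ such that, for all $\kappa>0$, $H_0>0$, and all sufficiently large $R$, the following statements hold.
\begin{itemize}
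\item[{\rm (a)}] If $R^{-a+\kappa}\leq|H|\leq H_0$, then
\[
 |m^\up_R(H)-m(H)|+|m^\dn_R(H)-m(H)|\leq R^{-d+\kappa}.
\]
\item[{\rm (b)}] Both $\mathcal A_R$ and $\mathcal W_R$ lie between $cR^{-d}$ and $R^{-a+\kappa}$.
\end{itemize}
In particular, $\mathcal A_R=R^{-d+o(1)}$ and $\mathcal W_R=R^{-d+o(1)}$ for every $d\geq3$.
\end{theorem}

By Part (a), the coercive field, at which $m^\up_R$ changes sign, is at most $R^{-a+o(1)}$. The exponent $a$ is Larkin's for $d=2,3$. In higher dimensions the discreteness of the spins keeps the width at $N^{-1+o(1)}$. We do not obtain a matching lower bound for $d=2$. Nor do we prove that $m^\up_R$ has a jump, or bound the coercive field itself from below.

The field $\sum_yJ_{xy}\sigma_y$ fluctuates by $N^{-1/2}$, so a direct barrier argument needs $H\gg N^{-1/2}$. To reach $N^{-1}$ one has to average the fluctuations along the wall, although they are discontinuous functions of the unknown solution. We do this in two steps. First, we show that the final state solves a smooth monotone equation in a random medium which is a conditional expectation of independent variables. Second, we compare supersolutions of that equation with all translates of a lowered standing wave at once, by means of an exponential weight. Lowered waves and exponential weights go back to {\sc P.~C.\ Fife} and {\sc J.~B.\ McLeod} \cite{FM}. No spectral analysis of the wave is needed.

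The plan of the article is the following. Section~\ref{s:wave} constructs the lowered wave. Section~\ref{s:fronts} is deterministic and shows that fronts advance in an oscillating medium. In Section~\ref{s:random} we identify the medium generated by the spins and prove that the plus phase invades. Theorem~\ref{thm:main} is derived in Section~\ref{s:loop}.

\section{Analysis of the Standing Wave}
\label{s:wave}

We write $B_s$ and $B(x,s)$ for closed balls centered at $0$ and at $x$. The letters $c,C$ stand for positive constants that may change from line to line. They may depend on $d,\Delta,J$ and on the parameters $\gamma,\eta,\kappa,H_0$, but never on $\beta,\delta,b,R$, or $H$. Let $J_1(t)=\int J(t,x')\dd x'$. This function is smooth, even, nonincreasing in $|t|$, and positive exactly on $(-1,1)$.

\subsection{Existence and Decay}

The following facts are classical; see \cite{DOPT,EM}. We include a short proof.

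\begin{proposition}\label{prop:U}
{\rm (Standing wave.)}
There is a smooth solution of $U=J_1*\Phi(U)$ with $U(\pm\infty)=\pm m_*$ and
\begin{equation}
\label{e:U}
 c\,\ee^{-C|z|}\leq U'(z)\leq C\ee^{-c|z|},\qquad |U''|+|U'''|\leq CU' .
\end{equation}
\end{proposition}

\proof
We have $J_1(z-t)\geq J_1(z+t)$ for $z,t>0$. Hence the map $u\mapsto J_1*\Phi(u)$ preserves the pointwise order on $(0,\infty)$ between odd functions. The iterates of $m_*\,\mathrm{sign}\,z$ are odd and nondecreasing, and on $(0,\infty)$ they decrease to a solution $U$.

Take $1<\mu<\Phi'(0)$ and $k\in(0,\pi)$ with $\mu\int J_1(t)\cos kt\dd t\geq1$. Take $s\in(0,m_*)$ with $\Phi(t)\geq\mu t$ on $[0,s]$. Let $u_0(z)=s\sin kz$ for $|z|\leq\pi/k$ and $u_0=0$ elsewhere. Since $u_0\geq s\sin kz$ on $[-\pi/k,2\pi/k]$, we get $J_1*\Phi(u_0)\geq u_0$ on $(0,\infty)$. Thus $U\geq u_0$ there, which forces $U(\pm\infty)=\pm m_*$.

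Next, $U'=J_1*(\Phi'(U)U')$, where $c\leq\Phi'(U)\leq C$. Using this identity twice, and also differentiating it, we obtain
\[
 U'(z)\geq c\int_{z-1}^{z+1}U'\dd t,\qquad
 U'(z)+|U''(z)|+|U'''(z)|\leq C\int_{z-1}^{z+1}U'\dd t .
\]
These inequalities give $U'>0$, the second estimate in \eqref{e:U}, and the lower bound for $U'$. Finally, $\Phi'(m_*)<1$ yields $\sup_{|z|\geq t+1}U'\leq(1-c)\sup_{|z|\geq t}U'$ for large $t$.
\qed

\subsection{A Subsolution Obtained by Lowering the Wave}

We lower $U$ by an amount of order $\beta$ in its tails, but only of order $\beta^{1+\gamma}$ in its core. For $0<\gamma<1$ and $\beta,c_0>0$ let
\[
 w=c_0\beta^{1+\gamma}(U'+\beta)^{-\gamma},\qquad W=U-w,\qquad V=\Phi(W).
\]

\begin{proposition}\label{prop:W}
{\rm (Lowered wave.)}
Given $\gamma\in(0,1)$, there are $c_0,c_1>0$ such that, for all sufficiently small $\beta$:
\begin{itemize}
\item[{\rm (a)}] $c\beta^2\leq c_0\beta^2/(U'+\beta)\leq w\leq c_0\beta$;
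\item[{\rm (b)}] $W(\pm\infty)=\pm m_*-c_0\beta$, both $W'$ and $V'$ lie between $cU'$ and $CU'$, and $|V''|\leq CV'$;
\item[{\rm (c)}] $W+c_1w\leq\beta^{1+\gamma}+J_1*V$ on $\RR$.
\end{itemize}
\end{proposition}

\proof
Part (a) is immediate. From \eqref{e:U} and $w\leq c_0(U'+\beta)$ we get $|w'|+|w''|\leq Cc_0U'$ with $C$ independent of $c_0$. This gives Part (b) for small $c_0$.

Let $\pm\alpha$, with $\alpha>0$, be the two real roots of $\Phi'(m_*)\int J_1(t)\ee^{\alpha t}\dd t=1$. We claim that
\begin{equation}
\label{e:tail}
 \limsup_{|z|\to\infty}\ \sup_{\beta>0}\ \frac{(J_1*w)(z)}{w(z)}
 \leq\int J_1(t)\cosh(\gamma\alpha t)\dd t<\frac1{\Phi'(m_*)} .
\end{equation}
Let $z_n\to\pm\infty$ and $\beta_n>0$. Along a subsequence, $U'(z_n)/(U'(z_n)+\beta_n)\to s\in[0,1]$. By \eqref{e:U}, we may also assume that $U'(z_n+\cdot)/U'(z_n)$ converges locally uniformly to a positive solution of $f=\Phi'(m_*)J_1*f$ with $f(0)=1$. By the theorem of {\sc J.\ Deny} \cite{Deny}, a positive continuous solution of this convolution equation is a mixture of its exponential solutions. So $f(t)=p\ee^{\alpha t}+(1-p)\ee^{-\alpha t}$ with $0\leq p\leq1$. The inequality of arithmetic and geometric means gives
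\[
 \frac{w(z_n+t)}{w(z_n)}\longrightarrow\bigl(sf(t)+1-s\bigr)^{-\gamma}\leq\ee^{-\gamma s(2p-1)\alpha t}.
\]
As $J_1$ is even, \eqref{e:tail} follows.

Now
\[
 J_1*V-W=w-J_1*\bigl(\Phi(U)-\Phi(U-w)\bigr)\geq w-J_1*\bigl((\Phi'(U)+C\beta)\,w\bigr).
\]
By \eqref{e:tail} there are $z_0,c_1>0$, independent of $c_0$, such that the right-hand side is at least $c_1w$ for $|z|\geq z_0$ and small $\beta$. For $|z|\leq z_0+1$ we have $w\leq Cc_0\beta^{1+\gamma}$. Decreasing $c_0$ therefore gives Part (c).
\qed

\section{Fronts in an Oscillating Medium}
\label{s:fronts}

In this section we consider continuous functions $\theta:\RR^d\to[-2,\infty)$ satisfying
\begin{equation}
\label{e:super}
 \theta\geq\beta^{1+\gamma}+J*\bigl[\Phi(\theta)+(1-\Phi(\theta))\,\xi\bigr]\quad\text{in }\RR^d ,
\end{equation}
where $\xi$ is bounded and measurable. Let $n$ be a unit vector. We call $\xi$ {\it $(b,n)$-oscillating\/} in a ball if there are unit vectors $e_1,\dots,e_\nu\perp n$, with $\nu\leq2$, and measurable functions $Q_i,q$ such that, in this ball,
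\begin{equation}
\label{e:osc}
 \xi(x)=\sum_{i=1}^\nu\bigl(Q_i(x+e_i)-Q_i(x)\bigr)+q(x),\qquad |\xi|,|Q_i|\leq b,\quad|q|\leq b^2 .
\end{equation}
We take $b$ of order $\beta$, so the medium may be much larger than the driving term $\beta^{1+\gamma}$. Put $\theta_0=W(+\infty)=m_*-c_0\beta$.

\subsection{Advance of a Flat Front}

\begin{proposition}\label{prop:flat}
{\rm (Advance.)}
For every $\gamma\in(0,1)$ there is $\delta\in(0,1)$ with the following property. Let $0<\beta\leq\delta$, $b=\delta\beta$, and $L=b^{-2}$. Assume that \eqref{e:super} holds and that $\xi$ is $(b,n)$-oscillating in $B_{4L}$. If $\theta\geq\theta_0$ in $B_{3L}\cap\{x\cdot n\geq0\}$, then $\theta\geq\theta_0$ in $B_2$.
\end{proposition}

\proof
Write $x=(x_1,x')$ with $x_1=x\cdot n$. We decrease $\delta$ finitely many times along the way.

\smallskip
{\it Step 1: the phase function.}
In $B_{3L}$ we have $\theta\geq J*\Phi(\theta)-2b$. Hence $\theta\geq t_k$ in $B_{3L-k}$, where $t_0=-2$ and $t_{k+1}=\Phi(t_k)-2b$. Since $\Phi'\leq\Phi'(m_*)<1$ on $(-\infty,-m_*]$, taking $k=\lfloor L\rfloor$ gives
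\[
 \theta\geq-m_*-Cb\geq W(-\infty)+c_0\beta/2\quad\text{in }B_{2L}.
\]
Let $u=\min\{\theta,\theta_0\}$ in $B_{2L}$ and $u=\theta_0$ elsewhere. Define
\[
 \psi=W^{-1}(u)\in\RR\cup\{+\infty\},\qquad g=\psi-x_1,\qquad v=\Phi(u)=V(x_1+g).
\]
The exponential decay of $W'$ implies $\psi\geq-C\log(1/\beta)$.

Choose $\lambda_1$, independent of $\beta$, with $|U''|\leq\lambda_1U'$ and $|V''|\leq\lambda_1V'$. Put $\lambda=2\lambda_1+1$ and $\chi(x)=\ee^{-b|x'|}$. We use the weights
\[
 T=\chi\,\ee^{-\lambda g}\,V'(\psi),\qquad \rho=T\,V'(\psi),\qquad
 T_1=T\,\frac{U'(\psi)}{U'(\psi)+\beta}.
\]
These weights, and all products containing them, are taken to be zero where $\psi=\infty$. They vanish outside $B_{2L}\cap\{x_1<0\}$. Therefore
\begin{equation}
\label{e:Tsmall}
 T(x)\leq\beta^{-C}\ee^{-b|x|}.
\end{equation}
As functions of $(x,g)$, the weights are nonincreasing in $g$, and their logarithms are uniformly Lipschitz. Hence
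\begin{equation}
\label{e:compare}
 \rho(x)\leq C\rho(y),\quad T_1(x)\leq CT_1(y)\qquad\text{if }|x-y|\leq3\text{ and }g(y)\leq g(x)+1 .
\end{equation}

\smallskip
{\it Step 2: the weighted inequality.}
The expression $\Phi(s)+(1-\Phi(s))\xi$ increases with $s$ when $\xi\leq1$. So at points $x\in B_{2L-1}$ with $\psi(x)<\infty$ we have
\[
 W(\psi)=u\geq\beta^{1+\gamma}+J*v+J*[(1-v)\xi].
\]
Also $(J_1*V)(\psi(x))=\int J(x-y)V(y_1+g(x))\dd y$. Proposition~\ref{prop:W}(c) thus gives, at these points,
\[
 c_1w(\psi(x))+\int J(x-y)\bigl[V(y_1+g(y))-V(y_1+g(x))\bigr]\dd y\leq-J*[(1-v)\xi](x).
\]
We multiply by $T(x)$ and integrate. Estimating the contribution of the shell $B_{2L}\setminus B_{2L-1}$ by \eqref{e:Tsmall}, we obtain
\begin{equation}
\label{e:main}
 c_1\cG+\mathcal I\leq|\mathcal N|+b^{-C}\ee^{-1/b},
\end{equation}
where
\begin{gather*}
 \cG=\int T\,w(\psi)\dd x,\qquad \mathcal N=\int(J*T)(1-v)\,\xi\dd y,\\
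 \mathcal I=\iint J(x-y)\,T(x)\bigl[V(y_1+g(y))-V(y_1+g(x))\bigr]\dd x\dd y .
\end{gather*}
By Proposition~\ref{prop:W}(a),
\begin{equation}
\label{e:b2}
 b^2\int(T+\rho)\dd x\leq C\delta^2\cG .
\end{equation}

\smallskip
{\it Step 3: coercivity.}
Write $[t]=\min\{1,\max\{t,0\}\}$ and
\[
 \Psi(z)=\int\rho(x)\,[g(x+z)-g(x)]^2\dd x,\qquad\cD=\int J(z)\Psi(z)\dd z .
\]
We symmetrize $\mathcal I$, as in the proofs of nonlocal Picone inequalities \cite{BF}. If $|x-y|\leq1$ and $g(x)<g(y)$, the pairs $(x,y)$ and $(y,x)$ together contribute $J(x-y)$ times
\begin{equation}
\label{e:pair}
 \int_{g(x)}^{g(y)}\bigl(T(x)V'(y_1+s)-T(y)V'(x_1+s)\bigr)\dd s .
\end{equation}
Let $\tau=s-g(x)$. The function $s\mapsto V'(t+s)\ee^{-(\lambda-1)s}$ is nonincreasing for each $t$. Thus, in the range of integration,
\[
 T(y)\leq\chi(y)\ee^{-\lambda s}V'(y_1+s),\qquad
 \chi(x)\ee^{-\lambda s}V'(x_1+s)\leq T(x)\ee^{-\tau}.
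\]
Since $\chi(y)\leq\ee^b\chi(x)$, the integrand in \eqref{e:pair} is at least $T(x)V'(y_1+s)(1-\ee^{b-\tau})$. This is nonnegative for $\tau\geq1$, and it is at least $\rho(x)(c\tau-Cb)$ for $0\leq\tau\leq1$. Consequently, \eqref{e:pair} is at least $\rho(x)\bigl(c\,[g(y)-g(x)]^2-Cb^2\bigr)$. By \eqref{e:b2},
\begin{equation}
\label{e:I}
 \mathcal I\geq c\,\cD-C\delta^2\cG .
\end{equation}

Next we show that
\begin{equation}
\label{e:Psi}
 \Psi(z)\leq C\cD\quad\text{for every }|z|\leq2 .
\end{equation}
Let $|z|,|z'|\leq1$ and suppose that $t=[g(x+z+z')-g(x)]>0$. Either $g(x+z)-g(x)\geq t/2$, or else $g(x+z)\leq g(x)+1$ and $g(x+z+z')-g(x+z)\geq t/2$. By \eqref{e:compare}, this gives $\Psi(z+z')\leq C\Psi(z)+C\Psi(z')$. Averaging $\Psi(z)\leq C\Psi(z')+C\Psi(z-z')$ over $z'\in B_{1/4}$ proves \eqref{e:Psi} for $|z|\leq1/4$. Three doublings complete its proof.

\smallskip
{\it Step 4: the contribution of the medium.}
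Let $D(x,y)=\min\{1,|g(x)-g(y)|\}$, with $D=0$ if both values are infinite. This function satisfies the triangle inequality. By \eqref{e:compare}, for $|x-y|\leq2$,
\[
 T_1(x)D(x,y)\leq T_1(x)[g(y)-g(x)]+CT_1(y)[g(x)-g(y)].
\]
By Proposition~\ref{prop:W}(a),(b),
\[
 T_1^2\leq T^2\frac{U'(\psi)}{U'(\psi)+\beta}\leq C\beta^{-2}\rho\,T\,w(\psi).
\]
The Cauchy--Schwarz inequality and \eqref{e:Psi} now yield
\begin{equation}
\label{e:key}
 b\int T_1(x)\,D(x,x+z)\dd x\leq C\delta(\cD+\cG)\quad\text{for }|z|\leq2 .
\end{equation}

We split $T=T_1+(T-T_1)$ in $\mathcal N$. Since $0\leq T-T_1\leq CTw(\psi)/\beta$ and $|\xi|\leq b$, the second part contributes at most $C\delta\cG$. For the first part put $A=(J*T_1)(1-v)$. By \eqref{e:osc} and \eqref{e:b2},
\[
 \Bigl|\int A\,\xi\dd y\Bigr|\leq b\sum_i\int|A(y-e_i)-A(y)|\dd y+C\delta^2\cG .
\]
Fix $e=e_i$. Then
\[
 |A(y-e)-A(y)|\leq2\bigl(J*|T_1(\cdot-e)-T_1|\bigr)(y)+(J*T_1)(y)\,|v(y-e)-v(y)| .
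\]
Translation by $e$ does not change the first coordinate. Moreover, $\log\chi$ is $b$-Lipschitz, and $V$ is bounded and Lipschitz. Hence, for all $x,y$,
\begin{align*}
 |T_1(x-e)-T_1(x)|&\leq C\bigl(T_1(x-e)+T_1(x)\bigr)\bigl(D(x,x-e)+b\bigr),\\
 |v(y-e)-v(y)|&\leq CD(y,y-e)\leq C\bigl(D(x,y)+D(x,y-e)\bigr).
\end{align*}
We use the second inequality with $x$ equal to the integration variable in $(J*T_1)(y)$, so that $|x-y|\leq1$. All resulting terms are covered by \eqref{e:b2} and \eqref{e:key}. We conclude that
\begin{equation}
\label{e:N}
 |\mathcal N|\leq C\delta(\cD+\cG).
\end{equation}

\smallskip
{\it Step 5: conclusion.}
Both $\cD$ and $\cG$ are finite. For small $\delta$, inequalities \eqref{e:main}, \eqref{e:I}, and \eqref{e:N} give $\cG\leq b^{-C}\ee^{-1/b}$. At points of $B_3$ where $\theta_0-u\geq\beta^2$ we have $|\psi|\leq C\log(1/\beta)$, and so $Tw(\psi)\geq\beta^C$ by \eqref{e:U}. It follows that
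\[
 \int_{B_3}(\theta_0-u)\dd x\leq C\beta^2+\beta^{-C}\cG\leq C\beta^2 .
\]
Finally, $\Phi(\theta_0)-\theta_0\geq c\beta$ because $\Phi'(m_*)<1$. Thus, in $B_2$,
\[
 \theta\geq J*\Phi(u)-2b\geq\Phi(\theta_0)-C\beta^2-2\delta\beta\geq\theta_0 .
\]
The proposition is proved.
\qed

\subsection{Growth of Large Balls}

Keep $\beta,b,L$ as above and let $K=\lceil9L^2\rceil$. Fix a $(12L)^{-1}$-dense subset $\mathfrak n$ of the unit sphere with at most $CL^{d-1}$ elements.

\begin{corollary}\label{cor:ball}
{\rm (Growth.)}
Assume that \eqref{e:super} holds and that $\xi$ is $(b,n)$-oscillating in $B(x_0,2K+4L)$ for every $n\in\mathfrak n$. If $\theta\geq\theta_0$ in $B(x_0,K)$, then $\theta\geq\theta_0$ in $B(x_0,2K)$.
\end{corollary}

\proof
Take $x_0=0$ and suppose that $\theta\geq\theta_0$ in $B_s$, where $K\leq s<2K$. Given a unit vector $e$, choose $n\in\mathfrak n$ with $|n+e|\leq(12L)^{-1}$. If $|y|\leq3L$ and $y\cdot n\geq0$, then $y\cdot e\leq1/4$, and
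\[
 |(s-1)e+y|^2\leq(s-1)^2+(s-1)/2+9L^2\leq s^2 .
\]
Proposition~\ref{prop:flat}, centered at $(s-1)e$, gives $\theta\geq\theta_0$ in $B((s-1)e,2)$. Hence $\theta\geq\theta_0$ in $B_{s+1}$, and we iterate.
\qed

\section{The Medium Generated by the Spins}
\label{s:random}

Fix $H_0>0$ and $0<\kappa\leq1/10$. We choose our parameters as follows:
\begin{gather*}
 \gamma=1-\frac{\kappa}{2a},\qquad\eta=\frac{\kappa}{8(d+1)},\qquad
 \eps=R^{-d/2+d\eta},\qquad H_R=R^{-a+\kappa},\\
 (\nu,b)=(2,R^\eta\eps)\ \text{ if }d\geq3,\qquad
 (\nu,b)=(1,R^\eta\eps^{2/3})\ \text{ if }d=2 .
\end{gather*}
We take $\delta$ from Proposition~\ref{prop:flat} and set $\beta=b/\delta$. From now on $\delta$ is fixed, $R$ is large, and $|H|\leq H_0$ unless stated otherwise. Since $b^2\leq R^{-a+\kappa/4}$, we have $\beta\leq\delta$ and $\beta^{1+\gamma}\leq H_R$.

\subsection{An Equation for the Final State}

We allow finitely many spins to be {\it pinned\/}, that is, held at prescribed values during the upward iteration. Let $\sigma$ be the limit and let $x$ be an unpinned site. Let $\tilde\sigma$ be the limit when $x$ is also pinned, at $-1$, and put $\tilde t=H+\sum_yJ_{xy}\tilde\sigma_y$. Neither $\tilde\sigma$ nor $\tilde t$ depends on $h_x$. As in \cite{DSS}, we have
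\begin{equation}
\label{e:cavity}
 \sigma=\tilde\sigma\quad\text{if }h_x+\tilde t\leq0,\qquad\sigma_x=+1\quad\text{if }h_x+\tilde t>0 .
\end{equation}
Indeed, in the first case the two iterations coincide step by step. In the second case we use $\sigma\geq\tilde\sigma$. This argument is valid for all $H$.

Now let $\sigma$ be the limit when a finite, possibly empty, set $S\subset\Lambda$ is pinned at $+1$. For $x\in\RR^d$ define
\begin{equation}
\label{e:theta}
 \theta(x)=H+N^{-1}J(0)+N^{-1}\sum_{y\in\Lambda}J(x-y)\sigma_y .
\end{equation}
We have $|\theta|\leq\Theta:=H_0+2$, and each derivative of $\theta$ is bounded independently of $R$. At a site with $\sigma_x=-1$ we have $\theta(x)=f_x(\sigma,H)-h_x$. Put
\[
 M_x=\frac{1-\sigma_x}{1-\Phi(\theta(x))}\quad\text{for }x\in\Lambda\setminus S,\qquad M_x=1\quad\text{for }x\in S .
\]
Then $0\leq M_x\leq C$ and
\begin{equation}
\label{e:sigma}
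 \sigma_x\geq\Phi(\theta(x))+(1-\Phi(\theta(x)))(1-M_x),
\end{equation}
with equality for $x\notin S$. The variable $M_x$ is a stopped version of the familiar martingale of a single jump. This is the reason for the next lemma.

\begin{lemma}\label{lem:M}
{\rm (Concentration.)}
We have $\EE M_x=1$. For deterministic coefficients $a_x$ with finite support and $\sum_xa_x^2\leq1$, and for $t>0$,
\[
 \PP\Bigl(\sum_xa_x(1-M_x)\geq t\Bigr)\leq\ee^{-ct^2}.
\]
The constant $c$ does not depend on $S$.
\end{lemma}

\proof
Note that $\PP(h_x\leq-t)=(1-\Phi(t))/2$. The variables $Y_x=2\cdot\mathbf 1_{\{h_x\leq-\Theta\}}/(1-\Phi(\Theta))$ are independent and bounded, with mean one. Let $x\notin S$ and let $F$ be bounded and measurable. By \eqref{e:cavity}, and since $(\tilde\sigma,\tilde t)$ is independent of $h_x$,
\[
 \EE\bigl[F(\sigma)M_x\bigr]
 =\EE\Bigl[F(\tilde\sigma)\,\frac{2\cdot\mathbf 1_{\{h_x\leq-\tilde t\}}}{1-\Phi(\tilde t)}\Bigr]
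 =\EE F(\tilde\sigma).
\]
If $Y_x\neq0$, then $h_x+\tilde t\leq0$ and $\sigma=\tilde\sigma$. So $\EE[F(\sigma)Y_x]=\EE F(\tilde\sigma)$ as well. As $M_x$ is a function of $\sigma$, we have shown that
\[
 M_x=\EE[\,Y_x\mid\sigma\,]\qquad\text{for all }x\notin S .
\]
The inequalities of Jensen and Hoeffding give $\EE\exp\bigl(s\sum_xa_x(1-M_x)\bigr)\leq\ee^{Cs^2}$ for all $s$. The tail bound follows.
\qed

Let $r=R^{-\eta}$ and fix an integer $k\geq2d/\eta$. Choose a smooth function $\zeta$ supported in $B_1$, with integral one and with vanishing moments of orders $1,\dots,k-1$. We define the medium by
\[
 \xi(x)=N^{-1}\sum_{y\in\Lambda}r^{-d}\zeta\Bigl(\frac{x-y}r\Bigr)(1-M_y).
\]
Then $|\xi|\leq C$, $|\nabla\xi|\leq C/r$, and $\EE\,\xi(x)=0$.

\begin{lemma}\label{lem:eq}
{\rm (Equation.)}
We have $\theta\geq H+J*[\Phi(\theta)+(1-\Phi(\theta))\xi]$ in $\RR^d$. If $S=\emptyset$, the two sides differ by at most $C/N$.
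\end{lemma}

\proof
Let $f$ be supported in a unit ball, with $\|f\|_{C^k}\leq C$. Poisson's summation formula and Taylor's formula give, respectively,
\[
 N^{-1}\sum_yf(y)=\int f+O(R^{-k}),\qquad
 N^{-1}\sum_yf(y)(1-M_y)=\int f\xi+O(r^k).
\]
Insert \eqref{e:sigma} into \eqref{e:theta}. Apply the first formula to $f=J(x-\cdot)\Phi(\theta)$ and the second to $f=J(x-\cdot)(1-\Phi(\theta))$. The errors are $O(R^{-2d})$, which is smaller than the positive term $N^{-1}J(0)$.
\qed

\subsection{Good Blocks}

For each $n\in\mathfrak n$ fix orthonormal vectors $e_1,\dots,e_\nu\perp n$. Let $\tau_if=f(\cdot+e_i)$, and define averages along the front by
\[
 A^n_j=\prod_{i=1}^\nu\Bigl(2^{-j}\sum_{l=0}^{2^j-1}\tau_i^l\Bigr),\qquad0\leq j\leq j_0 .
\]
Here $j_0$ is the least integer with $2^{j_0}\geq\eps^{-1}$ if $\nu=2$, and with $2^{j_0}\geq\eps^{-2/3}$ if $\nu=1$. Notice that $L+2^{j_0}=o(K)$. We regard $\ZZ^2$ as a subset of $\ZZ^d$ and call $z\in\ZZ^2$ {\it good\/} if
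\begin{equation}
\label{e:good}
 |A^n_j\xi|\leq\eps\,2^{-j\nu/2}\quad\text{in }B(Kz,3K),\qquad\text{for all }n\in\mathfrak n,\ 0\leq j\leq j_0 .
\end{equation}
Otherwise $z$ is {\it bad}. Let $p=\exp(-R^\eta)$.

\begin{lemma}\label{lem:good}
{\rm (Good blocks.)}
\begin{itemize}
\item[{\rm (a)}] If $z$ is good, then $\xi$ is $(b,n)$-oscillating in $B(Kz,2K+4L)$ for all $n\in\mathfrak n$.
\item[{\rm (b)}] The probability that $l$ given distinct points of $\ZZ^2$ are all bad is at most $p^l$.
\end{itemize}
\end{lemma}

\proof
(a) We drop the index $n$. Since $A_{j+1}=A_j\prod_i\frac12(I+\tau_i^{2^j})$, telescoping gives
\[
 A_j-A_{j+1}=-\frac12\sum_{i=1}^\nu(\tau_i-I)\Bigl(\sum_{l=0}^{2^j-1}\tau_i^l\Bigr)\prod_{i'<i}\frac{I+\tau_{i'}^{2^j}}2\;A_j .
\]
Summing over $j<j_0$, we obtain the decomposition in \eqref{e:osc} with $q=A_{j_0}\xi$ and
\[
 |\xi|\leq\eps,\qquad|Q_i|\leq\eps\sum_{j<j_0}2^{j(1-\nu/2)},\qquad|q|\leq\eps\,2^{-j_0\nu/2}.
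\]
For $\nu=2$ the last two bounds are at most $C\eps\log R$ and $\eps^2$. For $\nu=1$ they are at most $C\eps^{2/3}$ and $\eps^{4/3}$. In both cases they are at most $b$ and $b^2$.

(b) We have $A^n_j\xi(x)=\sum_ya_y(1-M_y)$ with deterministic coefficients. The $2^{j\nu}$ translates of the mollifier have disjoint supports, so
\[
 \Bigl(\sum_ya_y^2\Bigr)^{1/2}\leq C2^{-j\nu/2}N^{-1/2}r^{-d/2}\leq CR^{-\eta}\,\eps\,2^{-j\nu/2}.
\]
The right-hand side of \eqref{e:good} is at least $R^{-d}/2$, while $|\nabla\xi|\leq R$. So if \eqref{e:good} fails, it fails with half the threshold at a point of a fixed grid of mesh $R^{-2d}$. Consequently, to each $z$ there corresponds a deterministic list of at most $R^C$ coefficient vectors of norm one, supported in $B(Kz,4K)$, with the following property: if $z$ is bad, then $\sum_ya_y(1-M_y)\geq cR^\eta$ for some vector on the list.

Among $l$ points we can select $l'\geq l/81$ points at mutual distances at least $9$. Choose one vector from each of their lists. These vectors have disjoint supports, so their sum has norm $\sqrt{l'}$. By Lemma~\ref{lem:M}, the probability in question is at most $R^{Cl'}\exp(-cl'R^{2\eta})\leq p^l$.
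\qed

\subsection{Invasion by the Plus Phase}

We use a block construction of the kind used for particle systems in \cite{DN}. Write $\theta_H$ for the function \eqref{e:theta} when $S=\emptyset$, that is, when $\sigma=\sigma^\up(H)$.

\begin{proposition}\label{prop:invasion}
{\rm (Invasion.)}
If $H_R\leq H\leq H_0$, then $\theta_H\geq\theta_0$ in $B_K$ with probability at least $1-Cp$.
\end{proposition}

\proof
First pin $S=\Lambda\cap B_{K+1}$ at $+1$. Then $\theta\geq1-o(1)\geq\theta_0$ in $B_K$. Also $\theta\geq-2$, and \eqref{e:super} holds by Lemma~\ref{lem:eq}. By Lemma~\ref{lem:good}(a) and Corollary~\ref{cor:ball}, we have $\theta\geq\theta_0$ in $B(Kz,K)$ whenever a nearest-neighbor path of good points joins $0$ to $z$.

We now apply the Peierls argument, counting diagonal neighbors as adjacent for bad points. By Lemma~\ref{lem:good}(b), all bad clusters are almost surely finite. If there is no good path from $0$ to $z$, a connected set of bad points therefore contains or surrounds $0$ or $z$. There are at most $C^l$ such sets with $l$ elements. Hence
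\begin{equation}
\label{e:pinned}
 \PP\bigl(\theta\geq\theta_0\text{ fails in }B(Kz,K)\bigr)\leq Cp\qquad\text{for every }z\in\ZZ^2 .
\end{equation}

It remains to remove the pinning. The event $E=\{h_x>\Theta\text{ for all }x\in S\}$ has positive probability and is independent of $\theta$. On $E$, the spins of $S$ flip at the first step of the unpinned iteration, so $\theta_H=\theta$. Let $X_l$ be the fraction of points $z\in\ZZ^2\cap[-l,l]^2$ for which $\theta_H\geq\theta_0$ fails in $B(Kz,K)$. By \eqref{e:pinned}, $\EE[X_l\mid E]\leq Cp$. The function $\theta_H$ is a translation-covariant function of independent variables. So, by the ergodic theorem, $X_l$ converges almost surely to the probability of failure in $B_K$. Bounded convergence on $E$ completes the proof.
\qed

\section{Asymptotic Behavior of the Hysteresis Loop}
\label{s:loop}

\subsection{Convergence to the Maxwell Curve}

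\begin{proposition}\label{prop:bulk}
{\rm (Convergence.)}
Let $H_R\leq|H|\leq H_0$ and $\bar t=H+m(H)$. Then
\begin{equation}
\label{e:bulk}
 \PP\Bigl(\sup_{B_2}|\theta_H-\bar t|>C\eps\Bigr)\leq Cp
 \qquad\text{and}\qquad|m^\up_R(H)-m(H)|\leq C\eps^2 .
\end{equation}
\end{proposition}

\proof
Fix $t_*\in(0,m_*)$ with $\mu=\Phi'(t_*)<1$. Let $I=[t_*,\infty)$ if $H>0$, and $I=(-\infty,-t_*]$ if $H<0$. Then $\bar t\in I$, $\bar t=H+\Phi(\bar t)$, and $\Phi'\leq\mu$ on $I$.

With probability at least $1-Cp$ we have $\theta_H(B_K)\subset I$. For $H>0$ this is Proposition~\ref{prop:invasion}. For $H<0$ we use $\sigma^\up(H)\leq\sigma^\dn(H)$ and the fact that $\sigma^\dn(H)$ has the law of $-\sigma^\up(-H)$. Thus $\theta_H$ is bounded above by a function with the law of $2J(0)/N-\theta_{-H}$, and Proposition~\ref{prop:invasion} applies at the field $-H$.

Suppose that $\theta_H(B_K)\subset I$ and that $0$ is good for $S=\emptyset$. Then $|\xi|\leq\eps$ in $B_K$, and Lemma~\ref{lem:eq} yields
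\[
 \sup_{B_{s-1}}|\theta_H-\bar t|\leq\mu\sup_{B_s}|\theta_H-\bar t|+C\eps\qquad\text{for }1\leq s\leq K .
\]
Iteration gives the first estimate in \eqref{e:bulk}. On the same event, Taylor's formula and Lemma~\ref{lem:eq} give
\[
 \theta_H(0)-\bar t=\Phi'(\bar t)\,\bigl(J*(\theta_H-\bar t)\bigr)(0)+(1-\Phi(\bar t))\,(J*\xi)(0)+O(\eps^2).
\]
Off this event all terms are bounded. We take expectations, using $\EE\xi=0$ and $\EE\theta_H(x)=H+m^\up_R(H)+O(1/N)$ for every $x$. The result is
\[
 (1-\Phi'(\bar t))\bigl(m^\up_R(H)-m(H)\bigr)=O(\eps^2).
\]
Since $\Phi'(\bar t)\leq\mu<1$, the second estimate follows.
\qed

\subsection{Strong Fields}

For strong fields, a recursion along self-avoiding walks, as in \cite{Weitz}, is sufficient. Put $\varphi(H)=\max_{|s-H|\leq2}\Phi'(s)$.

\begin{lemma}\label{lem:strong}
For every $H\in\RR$ with $\varphi(H)\leq1/4$ we have $m^\dn_R(H)-m^\up_R(H)\leq C\varphi(H)/N$.
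\end{lemma}

\proof
Given a finite set $S$, run the upward iteration with $S$ pinned at $-1$ and the downward iteration with $S$ pinned at $+1$. Let $u_S(x)\in[0,2]$ be the expected difference of the two limits at $x$. By \eqref{e:cavity} and its mirror image, for $x\notin S$,
\[
 u_S(x)=\EE\bigl[\Phi(\tilde t^{\,\dn})-\Phi(\tilde t^{\,\up})\bigr]\leq\varphi(H)\sum_yJ_{xy}\,u_{S\cup\{x\}}(y).
\]
Here $\tilde t^{\,\up}\leq\tilde t^{\,\dn}$ are the values of $\tilde t$ for the two iterations; both lie in $[H-2,H+2]$. Let $s_l$ be the supremum of $u_S(x)$ over $|S|\leq l$ and $x\notin S$. Since $\sum_yJ_{xy}\leq2$ and $J_{xy}\leq C/N$, we get
\[
 s_l\leq\tfrac12s_{l+1}+C\varphi(H)(l+1)/N .
\]
As $s_l\leq2$, iteration yields $s_0\leq C\varphi(H)/N$.
\qed

\subsection{Dissipation and the Size of the Loop}

The area of a hysteresis loop measures the energy dissipated in it; cf.\ \cite{OG}. Our lower bound rests on the fact that the local field overshoots zero by about one coupling constant when a spin flips.

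\begin{proposition}\label{prop:lower}
{\rm (Dissipation.)}
We have $\displaystyle\int_{-H_R}^{H_R}\bigl(m^\dn_R-m^\up_R\bigr)\dd H\geq c/N$.
\end{proposition}

\proof
For configurations that are translation-covariant functions of $h$, put
\[
 \mathcal E(\sigma)=-\EE\Bigl[h_0\sigma_0+\tfrac12\sigma_0\sum_yJ_{0y}\sigma_y\Bigr].
\]
Let $\sigma\leq\sigma'$ be two such configurations. Write $\pi=\sigma'-\sigma$ and $\Gamma=\frac12\EE[\pi_0\sum_yJ_{0y}\pi_y]\geq0$. Translation invariance gives
\begin{equation}
\label{e:energy}
 \mathcal E(\sigma')-\mathcal E(\sigma)-H\,\EE\pi_0
 =-\EE[\pi_0f_0(\sigma,H)]-\Gamma
 =-\EE[\pi_0f_0(\sigma',H)]+\Gamma .
\end{equation}

Take a partition $-H_R=H^{(0)}<\dots<H^{(l)}=H_R$. For $i=1,\dots,l$, run the upward iteration at the field $H^{(i)}$, starting from $\sigma^\up(H^{(i-1)})$. It increases to $\sigma^\up(H^{(i)})$. We sum the first identity in \eqref{e:energy} over all steps of this sweep and discard the terms $-\Gamma$. This yields
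\begin{equation}
\label{e:sweep}
 \mathcal E(\sigma^\up(H_R))-\mathcal E(\sigma^\up(-H_R))
 \leq\sum_{i=1}^lH^{(i)}\bigl(m^\up_R(H^{(i)})-m^\up_R(H^{(i-1)})\bigr)-2\,\EE Z .
\end{equation}
Here $Z$ is the local field that makes the spin at $0$ flip, and $Z=0$ if this spin does not flip during the sweep.

To estimate $\EE Z$, repeat the construction, including that of the initial state, with the spin at $0$ pinned at $-1$. The quantity $H+\sum_yJ_{0y}\sigma_y$ then runs through finitely many values $t_0<\dots<t_k$ in $[-\Theta,\Theta]$. These values are independent of $h_0$. The two sweeps coincide until the spin at $0$ flips. So $Z=h_0+t_j$ if $t_{j-1}\leq-h_0<t_j$. The density of $h_0$ is bounded below on $[-\Theta,\Theta]$, whence
\[
 \EE Z\geq c\,\EE\sum_{j=1}^k(t_j-t_{j-1})^2 .
\]
Let $F$ be the set of sites in $B_1$ that flip during the pinned sweep. Each $y\in F$ adds $2J_{0y}$ to one of the increments, and $|F|\leq CN$. Therefore
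\[
 \sum_j(t_j-t_{j-1})^2\geq4\sum_{y\in F}J_{0y}^2\geq\frac cN\Bigl(2\sum_{y\in F}J_{0y}\Bigr)^2=\frac cN\,(t_k-t_0-2H_R)^2 .
\]
On the event $\{h_0\leq-\Theta\}$, whose probability is a positive constant, we have $t_0=\theta_{-H_R}(0)$ and $t_k=\theta_{H_R}(0)$. By Proposition~\ref{prop:bulk}, it follows that $t_k-t_0-2H_R\geq m_*$ with probability at least $c$. Hence $\EE Z\geq c/N$, uniformly in the partition.

Now let the mesh tend to zero. After summation by parts, the sum in \eqref{e:sweep} tends to
\[
 H_R\bigl(m^\up_R(H_R)+m^\up_R(-H_R)\bigr)-\int_{-H_R}^{H_R}m^\up_R\dd H .
\]
Put $\sigma=\sigma^\up(H_R)$, $\sigma'=\sigma^\dn(H_R)$, and $\pi=\sigma'-\sigma$. By symmetry, $\mathcal E(\sigma^\up(-H_R))=\mathcal E(\sigma')$ and $m^\up_R(-H)=-m^\dn_R(H)$. Thus \eqref{e:sweep} becomes
\[
 \frac cN\leq\frac12\int_{-H_R}^{H_R}\bigl(m^\dn_R-m^\up_R\bigr)\dd H+\mathcal E(\sigma')-\mathcal E(\sigma)-H_R\,\EE\pi_0 .
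\]
If $\pi_0>0$, then $\sigma'_0=+1$ and $f_0(\sigma',H_R)\geq0$. By the second identity in \eqref{e:energy}, the last three terms therefore add up to at most $\Gamma$. Proposition~\ref{prop:bulk} and symmetry give $\EE\pi_0\leq C\eps^2$. They also give $\sum_yJ_{0y}\pi_y\leq C\eps$ outside an event of probability $Cp$. So $\Gamma\leq C\eps^3+Cp=o(1/N)$, and the proposition follows.
\qed

\noindent{\em Proof of Theorem~\ref{thm:main}.}
It suffices to consider $\kappa\leq1/10$. We may enlarge $H_0$ so that $\varphi(H)\leq1/4$ for $|H|\geq H_0$. Since $\eps^2\leq R^{-d+\kappa/4}$, Part (a) follows from Proposition~\ref{prop:bulk} and the identities $m^\dn_R(H)=-m^\up_R(-H)$, $m(H)=-m(-H)$.

By Part (a) and Lemma~\ref{lem:strong}, we have $m^\dn_R-m^\up_R<R^{-1}$ for $|H|\geq H_R$. Hence $\mathcal W_R\leq R^{-a+\kappa}$. The function $\varphi$ is integrable and $a\leq d$. So the same two results, with $\kappa/2$ in place of $\kappa$, give
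\[
 \mathcal A_R\leq4R^{-a+\kappa/2}+2H_0R^{-d+\kappa/2}+C/N\leq R^{-a+\kappa}.
\]

For the lower bounds we use Proposition~\ref{prop:lower} with $\kappa=1/10$ and $H_0=1$. It gives $\mathcal A_R\geq c/N$ directly. With the convention $\sup\emptyset=0$, it also gives
\[
 c/N\leq4\mathcal W_R+2H_R/R .
\]
Since $a+1-\kappa>d$, the last term is $o(1/N)$. Thus $\mathcal W_R\geq c/N$, and the proof is complete.
\qed

\end{document}
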